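\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}

\title{Structure of projective varieties with a nef divisor of large index: a numerical Kobayashi--Ochiai theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract:}
Let $L$ be a nef line bundle of numerical dimension $\nu\geqslant1$ on a projective manifold. We show that, after dividing out the $L$-trivial rational curves, either $K+\nu L$ is pseudoeffective or the MRC fibration is birational to a flat $\PP^\nu$-bundle. We deduce:
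\begin{itemize}
\item a Kobayashi--Ochiai theorem for varieties of semi-Fano type in which the numerical dimension replaces the dimension, together with a sharp base point free theorem for divisors that are not big;
\item an optimal converse to the Graber--Harris--Starr theorem: a family over a projective space has rationally connected general fibre as soon as its total space over a general conic is rationally connected.
\end{itemize}
The same method restricts the fixed divisors of automorphisms of rationally connected manifolds.

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

All varieties are defined over $\CC$. A normal projective variety $X$ is of \emph{semi-Fano type} if $-(K_X+\Delta)$ is nef for some klt pair $(X,\Delta)$. Extending \cite{Cao19,CH19}, J.~Wang \cite{Wang20} proved that the Albanese map of such a variety is a locally constant fibration, and that its MRC fibration is a product when the smooth locus is simply connected. The conjectures of \cite{Wang20} have since been proved: the decomposition in \cite{MW}, and the statements on fundamental groups in \cite{FGSW26,BF26}.

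These theorems say little about the rationally connected factor, whose anticanonical divisor need be neither big nor semiample (see \cite{BP04} for threefolds). For Fano manifolds, classification starts with the theorem of Kobayashi--Ochiai \cite{KO73}: if the index exceeds the dimension, then the manifold is a projective space. Our first result shows that in the nef case the index should be compared with the \emph{numerical} dimension, however large $\dim X$ may be.

\begin{mainthm}\label{A}
Let $(X,\Delta)$ be a projective klt pair and let $L$ be a nef Cartier divisor of numerical dimension $\nu\geqslant 1$. Suppose that $-(K_X+\Delta)-rL$ is nef for some real number $r>\nu$.
\begin{itemize}
\item[\rm(a)] We have $r\leqslant\nu+1$, and $\OO_X(L)$ is a quotient of a numerically flat vector bundle of rank $\nu+1$.
\item[\rm(b)] If $X$ is rationally connected, then $|L|$ is base point free and defines a surjective morphism $X\to\PP^\nu$ with rationally connected general fibre.
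\item[\rm(c)] If $X$ has canonical singularities, $\Delta=0$ and $r>\nu(-K_X)$, then $(X,\OO_X(L))\simeq(\PP(E),\OO(1))$. Here $E$ is a numerically flat bundle of rank $\nu+1$ on a canonical variety $Y$ with $K_Y\equiv0$, and $X\to Y$ is a locally constant fibration.
\end{itemize}
\end{mainthm}

For $r=\nu$ the divisor $L$ need not be semiample, and (c) is false for klt singularities (Examples \ref{ex1} and \ref{ex2}). Behind Theorem \ref{A} lies a birational structure theorem that assumes nothing about $K_X$.

\begin{mainthm}\label{B}
Let $X$ be a projective manifold and let $L$ be a nef line bundle of numerical dimension $\nu\geqslant1$. There are a projective manifold $Z$, a nef line bundle $L_Z$ on $Z$, and a dominant rational map $\psi:X\dashrightarrow Z$ with rationally connected general fibre, such that $L$ and $L_Z$ have the same pullback to a resolution of $\psi$ and one of the following holds:
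\begin{itemize}
\item[\rm(a)] $K_Z+\nu L_Z$ is pseudoeffective;
\item[\rm(b)] $(Z,L_Z)=(\PP(E),\OO(1))$, where $E$ is a numerically flat bundle of rank $\nu+1$ on a non-uniruled projective manifold $Y$, possibly a point.
\end{itemize}
If $X$ is not covered by $L$-trivial rational curves, then $\psi$ is birational.
\end{mainthm}

For big $L$ this is known. It belongs to the adjunction theory of quasi-polarized varieties begun by Fujita \cite{Fujita89} and developed by H\"oring \cite{Hor10} and Andreatta \cite{And13}. I have not found the non-big case in the literature.

The non-big case has consequences for fibrations. By \cite{GHS03}, a family of rationally connected varieties over a rational curve has rationally connected total space. Pencils of hypersurfaces show that the naive converse is false. A converse in terms of sections over curves of large degree is proved in \cite{GHMS05}. For the rational connectedness of the total space, degree two is enough.

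\begin{mainthm}\label{C}
Let $f_i:X_i\to\PP^m$, $1\leqslant i\leqslant k$, be fibre spaces with $X_i$ projective manifolds and $m\geqslant1$. Assume that none of them has rationally connected general fibre. Let $g:T\to\PP^m$ be a morphism from a projective manifold such that
\[
X':=T\times_{\PP^m}X_1\times_{\PP^m}\cdots\times_{\PP^m}X_k
\]
is smooth of the expected dimension, and let $H$ be the hyperplane class. If $K_T+k\,g^*H$ is pseudoeffective, then $X'$ is not rationally connected.
\end{mainthm}

Taking $k=1$ and $T$ a conic gives the statement in the abstract. Likewise, the base change of a pencil $X\to\PP^1$ by a double cover $\PP^1\to\PP^1$ branched at two regular values is rationally connected if and only if the general fibre is. Taking $T=\PP^m$ shows that a rationally connected transverse fibre product over $\PP^m$ has at most $m$ factors whose general fibres are not rationally connected. These bounds are optimal (Example \ref{ex3}).

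The last result concerns ramified covers whose branch divisor need not move.

\begin{mainthm}\label{D}
Let $X$ be a projective manifold of dimension $\geqslant2$, and let $\sigma$ be an automorphism of prime order whose fixed locus is non-empty and of pure codimension one. Suppose that $K_X$ is nef on the fixed locus. Then either $X$ is not uniruled, or the general fibre of its MRC fibration is a $\sigma$-invariant curve. In particular, $X$ is not rationally connected.
\end{mainthm}

I was led to these statements by Touzet's conjecture that regular foliations on rationally connected manifolds are algebraically integrable, which Druel proved for weak Fano manifolds \cite{Dru17}. Theorems \ref{C} and \ref{D} rule out natural attempts to build counterexamples from fibre products and cyclic covers. I have not settled that conjecture, even when $-K_X$ is nef, and the results here are more modest in scope than the structure theorems recalled above.

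The proofs go as follows.
\begin{itemize}
\item A contraction on whose fibres $L$ is ample has fibres of dimension at most $\nu$.
\item On a variety with canonical singularities, a contraction whose index exceeds the dimension of its fibres is a projective bundle (Proposition \ref{contraction}). We use the horizontal slicing of Andreatta--Wi\'sniewski \cite{AW93}, and exclude birational contractions by extending pluricanonical forms from the last slice.
\item Hence every birational step of a $(K_X+\nu L)$-MMP is $L$-trivial, as in \cite{Fujita89,Hor10,And13} for big $L$. The equality $L^{\nu+1}\equiv0$ then forces the final bundle to be flat.
\item For varieties of semi-Fano type, the argument of Q.~Zhang \cite{Zha05}, in the form used in \cite{Wang20}, excludes case (a) of Theorem \ref{B}.
\end{itemize}

The quoted results are collected in \S\ref{prelim}. We prove Theorem \ref{B} in \S\ref{structure}, Theorem \ref{A} in \S\ref{semifano}, and Theorems \ref{C} and \ref{D} in \S\ref{covers}. The examples are in \S\ref{examples}.

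\section{Preliminary results}\label{prelim}

A \emph{fibre space} is a projective surjective morphism with connected fibres between normal varieties. The fibres of a rational map are those of a resolution of it. We write $\PP(E)$ for the bundle of one-dimensional quotients. Boundaries have rational coefficients. We use the cone and contraction theorems as stated in \cite[Theorem 3.7]{KM98}. In particular, a line bundle of degree zero on a negative extremal ray descends to a line bundle under its contraction.

\subsection{Numerical dimension and numerical flatness}

The numerical dimension $\nu(L)$ of a nef divisor on an $n$-dimensional projective variety is the largest $j$ such that $L^j\cdot A^{n-j}>0$, where $A$ is ample. It is unchanged by surjective pullback. If $L$ and $M-rL$ are nef for some $r>0$, then $\nu(L)\leqslant\nu(M)$.

\begin{lemma}\label{nu}
Let $L$ be nef with $\nu(L)\leqslant d$. Then $L^{d+1}\cdot V=0$ for every subvariety $V$ of dimension $d+1$. In particular, a subvariety on which $L$ is ample has dimension at most $d$.
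\end{lemma}

\begin{proof}
The variety $V$ is a component of a complete intersection of members of $|aA|$ for $a\gg0$. The degree of $L^{d+1}$ is zero on this complete intersection and non-negative on each component.
\end{proof}

A vector bundle is \emph{numerically flat} if it is nef and its determinant is numerically trivial. On a projective manifold, such a bundle comes from a representation of the fundamental group, by \cite[Theorem 1.18]{DPS94} and \cite[Corollary 3.10]{Sim92}.

If $(X,\Delta)$ is a projective klt pair and $\mu:M\to X$ is a resolution, then $\pi_1(M)\simeq\pi_1(X)$ by \cite{Tak03}. Hence every numerically flat bundle on $M$ is the pullback of a numerically flat bundle on $X$ given by a representation of $\pi_1(X)$. Since $\mu_*\mu^*E=E$, every numerically flat bundle $E$ on $X$ is given by such a representation. Thus $\PP(E)\to X$ is a locally constant fibration in the sense of \cite{Wang20}.

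\subsection{Freeness, extension and positivity}

\begin{thm}[{\cite[Theorem 5.1]{AW93}; see also \cite{Fujino22}}]\label{free}
Let $\pi:X\to Y$ be a fibre space with $X$ klt. Let $L$ be a $\pi$-ample Cartier divisor such that $K_X+\tau L$ is $\pi$-numerically trivial for some rational $\tau>0$. Then $\pi^*\pi_*\OO_X(L)\to\OO_X(L)$ is surjective along every fibre of dimension less than $\tau+1$.
\end{thm}

\begin{thm}[{\cite[Theorem A]{Kaw99}}]\label{extension}
Let $V$ be a smooth variety, projective over an affine variety, and let $S\subset V$ be a smooth prime divisor. Suppose that $K_V+S\sim_\QQ A+B$, with $A$ ample, $B$ effective and $S\not\subset\operatorname{Supp}B$. Then
\[
H^0(V,m(K_V+S))\longrightarrow H^0(S,mK_S)
\]
is surjective for every $m>0$.
\end{thm}

\begin{thm}[\cite{BP08,PT18}]\label{positivity}
Let $\phi:M\to Z$ be a fibre space between projective manifolds and let $(M,B)$ be klt. If the restriction of $K_M+B$ to a general fibre is big, then $K_{M/Z}+B$ is pseudoeffective.
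\end{thm}

\section{Nef line bundles and the MRC fibration}\label{structure}

\subsection{Contractions of large index}

\begin{prop}\label{contraction}
Let $\pi:X\to Y$ be a fibre space which is not an isomorphism, and suppose that $X$ has canonical singularities. Let $L$ be a $\pi$-ample Cartier divisor such that $K_X+\tau L$ is $\pi$-numerically trivial. Suppose that all fibres have dimension at most $d$, for an integer $d<\tau$. Then $\tau=d+1$, the sheaf $E:=\pi_*\OO_X(L)$ is locally free of rank $d+1$, and $(X,\OO_X(L))\simeq(\PP(E),\OO(1))$.
\end{prop}

\begin{proof}
The statement is local on $Y$, so we may assume that $Y$ is affine. Then $\OO_X(L)$ is globally generated by Theorem \ref{free}.

\paragraph{Step 1: $\pi$ is not birational.}
Suppose that it is, and choose $y\in Y$ whose fibre has dimension $e$ with $1\leqslant e\leqslant d$. Take general members $H_1,\dots,H_e$ of a finite-dimensional free subsystem of $|L|$, and set
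\[
V':=H_1\cap\dots\cap H_{e-1},\qquad S':=V'\cap H_e,
\]
where $V'=X$ if $e=1$. Both are normal with canonical singularities by \cite[Lemma 5.17]{KM98}, and neither has a component in the exceptional locus of $\pi$. The set $V'\cap\pi^{-1}(y)$ has dimension one and $S'\cap\pi^{-1}(y)$ is finite. After shrinking $Y$ around $y$, the scheme $S'$ is finite over $Y$, hence affine.

Choose a complete curve $C\subset V'\cap\pi^{-1}(y)$ and a point $x\in C\cap H_e$. Let $V$ and $S$ be the connected components of $V'$ and $S'$ containing $x$. Then $S$ is a prime Cartier divisor on $V$ and $S\cdot C\leqslant L\cdot C$. By adjunction,
\begin{equation}\label{negative}
(K_V+S)\cdot C\leqslant(K_X+eL)\cdot C=(e-\tau)\,L\cdot C<0.
\end{equation}

Let $\mu:\tilde V\to V$ be a projective resolution on which the strict transform $\tilde S$ of $S$ is smooth. The morphism $\tilde V\to Y$ is a closed immersion over a neighbourhood of the generic point of $\pi(S)$. Since $Y$ is affine, every line bundle on $\tilde V$ therefore has a global section that does not vanish identically on $\tilde S$. Applying this to $K_{\tilde V}+\tilde S-A$, with $A$ ample, shows that Theorem \ref{extension} applies to $(\tilde V,\tilde S)$.

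Choose $m>0$ such that $mK_V$ is Cartier. Since $S$ is affine, there is $s\in H^0(S,mK_S)$ with $s(x)\neq0$. Since $S$ is canonical, $s$ is a regular pluricanonical form on $\tilde S$. It thus extends to a section of $m(K_{\tilde V}+\tilde S)$. By normality this gives a section of $m(K_V+S)$, whose restriction to $S$ is $s$. This section does not vanish at $x$, so $(K_V+S)\cdot C\geqslant0$, contradicting \eqref{negative}.

\paragraph{Step 2: The general fibre.}
By Step 1, a general fibre $F$ has positive dimension. It has canonical singularities, and $-K_F\equiv\tau L|_F$. Kawamata--Viehweg vanishing gives $H^i(F,jL)=0$ for $i>0$ and $j\geqslant-d$. The polynomial $\chi(F,jL)$ therefore vanishes at $j=-1,\dots,-d$ and equals $1$ at $j=0$. Its degree is $\dim F\leqslant d$, so it is $\binom{j+d}{d}$. Hence $\dim F=d$ and $(L|_F)^d=1$.

\paragraph{Step 3: Conclusion.}
Fix $y\in Y$. Then $d+1$ general sections of $\OO_X(L)$ have no common zero on $\pi^{-1}(y)$. After shrinking $Y$ they define a morphism $X\to\PP^d\times Y$. It is finite because $L$ is $\pi$-ample, and birational by Step 2. As $Y$ is normal, it is an isomorphism. All the assertions follow.
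\end{proof}

\subsection{The $L$-trivial minimal model program}

\begin{prop}\label{mmp}
Let $X$ be a projective manifold and let $L$ be a nef line bundle with $\nu:=\nu(L)\geqslant1$. Let $t\geqslant\nu$ be an integer such that $K_X+tL$ is not pseudoeffective. Then $X$ is birational to a terminal Mori fibre space $\pi:X'\to Y$ carrying a nef line bundle $L'$ that has the same pullback as $L$ to a common resolution. Moreover, one of the following holds:
\begin{itemize}
\item[\rm(i)] $L'=\pi^*L_Y$ for a nef line bundle $L_Y$ on $Y$;
\item[\rm(ii)] $t=\nu$ and $(X',L')=(\PP(E),\OO(1))$, with $E$ numerically flat of rank $\nu+1$ on $Y$.
\end{itemize}
\end{prop}

\begin{proof}
Fix an ample divisor $A$ and a rational $\epsilon>0$ such that $K_X+tL+\epsilon A$ is not pseudoeffective. The divisor $tL+\epsilon A$ is ample, so it is $\QQ$-linearly equivalent to a klt boundary. By \cite[Corollary 1.3.3]{BCHM10}, the corresponding MMP with scaling of $A$ ends with a Mori fibre space.

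Let $R_i$ be the extremal ray on the $i$-th model $X_i$, and let $L_i$ and $A_i$ be the strict transforms of $L$ and $A$. The scaling gives $A_i\cdot R_i>0$, so
\begin{equation}\label{ray}
(K_{X_i}+tL_i)\cdot R_i<0.
\end{equation}
We show by induction that $X_i$ is terminal and that $L_i$ is a Cartier divisor with the same pullback as $L$. Suppose this holds for $X_i$. Then $L_i$ is nef of numerical dimension $\nu$, and $K_{X_i}\cdot R_i<0$ by \eqref{ray}.

If $L_i\cdot R_i=0$, then $L_i$ descends under the contraction. When the contraction is birational, the induction hypothesis holds for $X_{i+1}$. Otherwise we are in case (i).

If $L_i\cdot R_i>0$, then $L_i$ is relatively ample for the contraction $\pi:X_i\to Y$. By Lemma \ref{nu} the fibres have dimension at most $\nu$, while \eqref{ray} gives
\[
\tau:=\frac{-K_{X_i}\cdot R_i}{L_i\cdot R_i}>t\geqslant\nu.
\]
By Proposition \ref{contraction}, $\tau=\nu+1$, so $t=\nu$, and $(X_i,L_i)=(\PP(E),\OO(1))$ with $E$ of rank $\nu+1$. The bundle $E$ is nef because $L_i$ is. For every curve $C\subset Y$, Lemma \ref{nu} gives
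\[
\det E\cdot C=L_i^{\nu+1}\cdot\pi^{-1}(C)=0.
\]
Thus we are in case (ii).
\end{proof}

\subsection{Proof of Theorem \ref{B}}

We use induction on $\dim X$. Recall that the general fibre of a terminal Mori fibre space is rationally connected \cite{Zha06}.

Suppose first that $X$ is covered by $L$-trivial rational curves. One of them is free, hence movable and $K_X$-negative, so $K_X+(\nu+1)L$ is not pseudoeffective. Proposition \ref{mmp} with $t=\nu+1$ must give case (i). We apply the induction hypothesis to a resolution of $Y$ and the pullback of $L_Y$, which again has numerical dimension $\nu$. The composite map $X\dashrightarrow Z$ has rationally connected general fibre by \cite{GHS03}.

Now suppose that $X$ is not covered by $L$-trivial rational curves. If $K_X+\nu L$ is pseudoeffective, we take $Z=X$. Otherwise we apply Proposition \ref{mmp} with $t=\nu$. Case (i) is impossible, since rational curves in the general fibres would give a covering family of $L$-trivial rational curves on $X$. So $X'=\PP(E)$, with $E$ numerically flat on $Y$.

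The pullback of $E$ by any morphism $\PP^1\to Y$ is trivial. If $Y$ were uniruled, the constant sections over its rational curves would cover $X'$ by $L'$-trivial rational curves, which is again impossible. Hence $Y$ is not uniruled. Pulling $E$ back to a resolution of $Y$ gives case (b). \qed

\section{Varieties of semi-Fano type}\label{semifano}

In this section we prove Theorem \ref{A}.

\subsection{Flatness and base point freeness}

Decreasing $r$ preserves the nefness of $N:=-(K_X+\Delta)-rL$, so it suffices to prove (a) and (b) for rational $r>\nu$. Apply Theorem \ref{B} to a resolution of $X$. We obtain a log resolution $\mu:M\to X$ of $(X,\Delta)$ and a fibre space $\phi:M\to Z$ with $\mu^*L\sim\phi^*L_Z$. Write
\[
K_M+\Delta_M\sim_\QQ\mu^*(K_X+\Delta)+G,
\]
where $(M,\Delta_M)$ is klt and $G$ is effective and $\mu$-exceptional.

Let $A$ be ample on $M$. For rational $\epsilon>0$, choose a klt boundary $B_\epsilon\sim_\QQ\Delta_M+\mu^*N+\epsilon A$. Then
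\[
K_M+B_\epsilon\sim_\QQ G-r\phi^*L_Z+\epsilon A
\]
is big on a general fibre of $\phi$. Applying Theorem \ref{positivity} and letting $\epsilon\to0$, we find that $G-\phi^*(K_Z+rL_Z)$ is pseudoeffective.

Let $H$ be ample on $X$ and set $\alpha:=(\mu^*H)^{\dim X-1}$. Then $G\cdot\alpha=0$, so
\begin{equation}\label{degree}
\phi^*(K_Z+rL_Z)\cdot\alpha\leqslant0,
\qquad
\phi^*L_Z\cdot\alpha=L\cdot H^{\dim X-1}>0.
\end{equation}
Since $r>\nu$, the divisor $K_Z+\nu L_Z$ is not pseudoeffective. We are thus in case (b) of Theorem \ref{B}, with projection $p:Z=\PP(E)\to Y$.

The class $K_Z+(\nu+1)L_Z\equiv p^*K_Y$ is pseudoeffective by \cite{BDPP13}, so \eqref{degree} gives $r\leqslant\nu+1$. By \S\ref{prelim}, we have $\phi^*p^*E\simeq\mu^*V$ for a numerically flat bundle $V$ on $X$. The surjection $\mu^*V\to\mu^*\OO_X(L)$ descends to $X$ because $\mu_*\OO_M=\OO_X$. This proves (a).

If $X$ is rationally connected, then $Y$ is a point and $(Z,L_Z)=(\PP^\nu,\OO(1))$. The sections of $\OO_X(L)$ are then those of $\OO(1)$, and they have no common zero. Hence $\phi$ factors through $X$, which proves (b).

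\subsection{The case of canonical singularities}

Under the hypotheses of (c), put $d:=\nu(-K_X)$, so that $\nu\leqslant d<r$. Both $L$ and $-K_X-rL$ are nef, so $L$ vanishes on $\overline{NE}(X)_{K_X\geqslant0}$. Since $L\not\equiv0$, the cone theorem gives a $K_X$-negative extremal ray $R$ with $L\cdot R>0$. Let $\pi:X\to Y$ be its contraction.

The divisor $-K_X$ is $\pi$-ample, so the fibres have dimension at most $d$ by Lemma \ref{nu}. Moreover $(-K_X\cdot R)/(L\cdot R)\geqslant r>d$. By Proposition \ref{contraction}, $X=\PP(E)$ with $E$ nef of rank $d+1$ and $\OO_X(L)=\OO(1)$. In particular $Y$ is canonical, and $\nu=d$ because $L$ is ample on the fibres.

Let $C\subset Y$ be a curve. Lemma \ref{nu} applied to $L$ gives $\det E\cdot C=0$. Thus $E$ is numerically flat and $-K_X\equiv(d+1)L-\pi^*K_Y$. The same lemma applied to $-K_X$ gives
\[
0=(-K_X)^{d+1}\cdot\pi^{-1}(C)=-(d+1)^{d+1}\,K_Y\cdot C.
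\]
Hence $K_Y\equiv0$. Finally, $\pi$ is locally constant by \S\ref{prelim}. \qed

\section{Rational connectedness of base changes and covers}\label{covers}

\subsection{Proof of Theorem \ref{C}}

\paragraph{Step 1: The relative rational quotients.}
Apply Theorem \ref{B} to $(X_i,f_i^*H)$, for which $\nu=m$. We get $\psi_i:X_i\dashrightarrow Z_i$. The sections of $f_i^*H$ descend to $L_{Z_i}$ and generate it, so $f_i=h_i\circ\psi_i$ for a fibre space $h_i:Z_i\to\PP^m$. Since the general fibre of $f_i$ is not rationally connected, $\dim Z_i>m$.

In case (b) of Theorem \ref{B}, the map $h_i$ is a linear isomorphism on each fibre of $\PP(E)$. Thus for each $i$ one of the following holds:
\begin{itemize}
\item[(a)] $K_{Z_i/\PP^m}-h_i^*H=K_{Z_i}+m\,h_i^*H$ is pseudoeffective;
\item[(b)] $Z_i\simeq Y_i\times\PP^m$ over $\PP^m$, with $Y_i$ non-uniruled of positive dimension.
\end{itemize}

\paragraph{Step 2: Moving the families.}
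Let $G:=\mathrm{PGL}_{m+1}(\CC)^k$. For $\gamma=(\gamma_i)\in G$, let $X'_\gamma$ be the fibre product of $g$ and the maps $\gamma_i\circ f_i$. Define $Z'_\gamma$ in the same way from the maps $\gamma_i\circ h_i$.

The group $G$ acts transitively on $(\PP^m)^k$, so the total space of the family $(X'_\gamma)_{\gamma\in G}$ is smooth. By hypothesis, the family is smooth over a Zariski neighbourhood of the identity. Rational connectedness is deformation invariant \cite{KMM92}, so it suffices to treat a very general $\gamma$.

By Kleiman's theorem \cite{Kle74}, $X'_\gamma$ and $Z'_\gamma$ are then smooth of the expected dimension. They are irreducible, because their fibres over $T$ are connected. Over a general point of $T$, their fibres are products of general fibres of the $f_i$ and of the $h_i$ respectively. Hence the $\psi_i$ induce a dominant map $X'_\gamma\dashrightarrow Z'_\gamma$, and it is enough to show that $Z'_\gamma$ is not rationally connected.

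\paragraph{Step 3: Conclusion.}
If (b) holds for some $i$, then $Z'_\gamma$ dominates $Y_i$ and we are done. Otherwise, let $p$ and $p_i$ be the projections of $Z'_\gamma$ to $T$ and $Z_i$. Adjunction gives
\[
K_{Z'_\gamma}\sim p^*(K_T+k\,g^*H)+\sum_{i=1}^k p_i^*\bigl(K_{Z_i/\PP^m}-h_i^*H\bigr).
\]
Each class $K_{Z_i/\PP^m}-h_i^*H$ is the limit of a sequence of effective $\QQ$-divisors. For very general $\gamma$, the image of $p_i$ lies in none of their supports. Every term on the right is therefore pseudoeffective. Thus $Z'_\gamma$ is non-uniruled of positive dimension. \qed

\subsection{Proof of Theorem \ref{D}}

Let $k$ be the order of $\sigma$. The quotient $B:=X/\langle\sigma\rangle$ is smooth, and its branch divisor $D=\sum_jD_j$ is a disjoint union of smooth prime divisors. An eigensheaf of the cover gives a Cartier divisor $\Lambda$ with
\begin{equation}\label{root}
k\Lambda\sim\sum_ja_jD_j,\qquad 0<a_j<k.
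\end{equation}
The divisor $M:=K_B+(1-\frac1k)D$ pulls back to $K_X$, so it is nef on $D$.

Assume that $X$ is uniruled. Then $M$ is not pseudoeffective, and by \cite{BCHM10} some $M$-MMP ends with a Mori fibre space.

\paragraph{Step 1: The birational steps avoid $D$.}
Suppose inductively that the current model $B'$ is terminal, that $B\dashrightarrow B'$ is an isomorphism near $D$, and that $\Lambda$ is still Cartier. We keep the same notation for divisors on $B'$. Let $R$ be the $M$-negative ray, with contraction $\pi:B'\to Y$.

No curve in $R$ lies in $D$, because $M|_D$ is nef. Hence $D_j\cdot R\geqslant0$ for all $j$, and by \eqref{root},
\begin{equation}\label{index}
-K_{B'}\cdot R>\Bigl(1-\frac1k\Bigr)D\cdot R\geqslant\Lambda\cdot R\geqslant0.
\end{equation}

If $D\cdot R=0$, all contracted curves are disjoint from $D\neq\varnothing$. Then $\pi$ is birational, $K_{B'}$-negative and $\Lambda$-trivial, so the induction hypothesis passes to the next model.

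If $D\cdot R>0$, then $D$ and $\Lambda$ are $\pi$-ample. Since $D$ meets each fibre in a finite set, the fibres have dimension at most one. By \eqref{index} and Proposition \ref{contraction}, $\pi$ is a $\PP^1$-bundle and $\Lambda\cdot\ell=1$ for a fibre $\ell$. The MMP must end in this way. In particular $Y$ is terminal.

\paragraph{Step 2: The base is not uniruled.}
By \eqref{root} we have $\sum_ja_jD_j\cdot\ell=k$, and \eqref{index} gives $(1-\frac1k)D\cdot\ell<2$. Together these force $D\cdot\ell=2$. Since $D$ is finite over $Y$, every $D_j$ dominates $Y$. If $k$ is odd, then $2a_j\neq k$, so $D$ consists of two disjoint sections.

Let $C\subset Y$ be a curve and let $S$ be the induced ruled surface over its normalization $\tilde C$. Put $\xi:=-\frac12K_{S/\tilde C}$, so that $\xi^2=0$ and $\xi\cdot\ell=1$. Write $D|_S\equiv2\xi+z\ell$. If $k$ is odd, the disjointness of the two sections gives $z=0$. Hence for every $k$,
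\[
0\leqslant M|_S\cdot D|_S=2K_Y\cdot C+\Bigl(2-\frac4k\Bigr)z=2K_Y\cdot C.
\]
Thus $K_Y$ is nef, and $Y$ is non-uniruled of dimension $\dim X-1\geqslant1$.

The general fibre of $X\dashrightarrow Y$ is a cyclic cover of $\PP^1$ branched at two points, hence a $\sigma$-invariant rational curve. This map is therefore the MRC fibration of $X$. \qed

\section{Examples}\label{examples}

\begin{example}[The inequality $r>\nu$ is sharp]\label{ex1}
Let $V\subset\PP^{\nu+2}$ be a smooth cubic hypersurface and let $\Gamma\subset V$ be a smooth plane section. Choose distinct points $p_1,p_2,p_3\in\Gamma$ such that $\OO_\Gamma(1)(-p_1-p_2-p_3)$ is not torsion. Let $X$ be the blow-up of $V$ at these points and put $L:=H-E_1-E_2-E_3$. Then $-K_X=\nu L$.

The base locus of $|L|$ is the strict transform of $\Gamma$, which represents $L^\nu$. On this curve $L$ has degree zero and is not torsion. Hence $L$ is nef of numerical dimension $\nu$ and is not semiample, although $X$ is rationally connected.
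\end{example}

\begin{example}[Canonical singularities are necessary]\label{ex2}
Let $W\to\mathbb A^1$ be the family of plane cubics $y^2=x^3+t$, with the action $(x,y)\mapsto(\zeta^2x,\zeta^3y)$ of $\mu_6$. The fibre square $W\times_{\mathbb A^1}W$ has a single singular point, $y_1^2-y_2^2=x_1^3-x_2^3$, which is terminal. The diagonal action is free in codimension one, so the quotient $X^\circ$ is klt.

The substitution $t=u^6$, $x=u^2x'$, $y=u^3y'$ identifies $X^\circ$ over $t\neq0$ with $\CC^*\times(E\times E)/\mu_6$, where $E$ is the curve $y'^2=x'^3+1$. Extend this product over $t=\infty$. We obtain a projective klt threefold $f:X\to\PP^1$.

The cube of
\[
dt\wedge\frac{dx_1}{y_1}\wedge\frac{dx_2}{y_2}
=t^{-1/3}\,dt\wedge\frac{dx'_1}{y'_1}\wedge\frac{dx'_2}{y'_2}
\]
generates $3K_X$ on $X^\circ$ and has a pole of order $5$ along the fibre at infinity. Thus $-K_X\sim_\QQ\frac53f^*\OO(1)$ has numerical dimension one. The conclusion of Theorem \ref{A}(c), which would give $-K_X\equiv2f^*\OO(1)$, fails.
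\end{example}

\begin{example}[Theorem \ref{C} is sharp]\label{ex3}
Let $X_i\subset\PP^m\times\PP^2$ be general divisors of bidegree $(1,d)$ with $d\geqslant3$. Their general fibres over $\PP^m$ are curves of positive genus. The restriction of $X_1$ to a general line is a rational surface. For $k\leqslant m$, the fibre product of $X_1,\dots,X_k$ over $\PP^m$ is birational to a $\PP^{m-k}$-bundle over $(\PP^2)^k$, so it is rational as well.
\end{example}

\end{document}
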